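\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\rmd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathsf m}

\begin{document}

\title[Chaos in a stochastic autoparametric system]{Chaos and random strange attractors for a strongly excited stochastic autoparametric system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37H15, 37H30, 37C45, 60H10}

\begin{abstract}
Simulations suggest that the stochastic autoparametric block-and-pendulum system becomes chaotic as the noise intensity $\sigma$ grows. We prove this for every choice of positive damping and stiffness coefficients and every mass ratio. For large $\sigma$, all solutions starting off the two single mode manifolds converge in law to one stationary measure. Its Lyapunov spectrum is $\sigma^{2/3}(\Lambda,0,0,-\Lambda)+o(\sigma^{2/3})$, where $\Lambda>0$ is explicit and depends only on the mass ratio. The associated sample measures satisfy the Kaplan--Yorke formula, and we determine the leading term of their codimension. In particular, the Hausdorff dimension of the random attractor lies strictly between $3$ and $4$ and tends to $4$ as $\sigma\to\infty$. The proofs rest on the fact that the single Brownian motion driving the system makes the solution and its full Jacobian matrix jointly hypoelliptic.
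\end{abstract}
\keywords{Autoparametric system $\cdot$ Lyapunov exponent $\cdot$ Random strange attractor $\cdot$ Kaplan--Yorke formula $\cdot$ Hypoellipticity}
\maketitle

\section{Introduction}

In an autoparametric system, the vibration of a forced primary component acts as a parametric excitation of a secondary one. The standard example is a block on a spring that carries a pendulum. When the block is forced by white noise, the dimensionless equations are
\begin{equation}\label{SDE}
\left\{
\begin{aligned}
&\ddot\ell+2\zeta_1\dot\ell+\kappa_1\ell-\gamma\big(\ddot\vartheta\sin\vartheta+\dot\vartheta^2\cos\vartheta\big)=\sigma\dot W,\\
&\ddot\vartheta+2\zeta_2\dot\vartheta+(\kappa_2-\ddot\ell)\sin\vartheta=0 .
\end{aligned}\right.
\end{equation}
The damping coefficients $\zeta_1,\zeta_2>0$, the stiffness coefficients $\kappa_1,\kappa_2>0$ and the mass ratio $\gamma\in(0,1)$ are arbitrary and fixed throughout, and $\sigma>0$ is the noise intensity. The state $(\ell,\dot\ell,\vartheta,\dot\vartheta)$ lies in $\N=\R^2\times\R/(2\pi\mathbb Z)\times\R$. The single mode solutions, in which the pendulum stays vertical, fill the invariant planes $\N_0=\{\vartheta=0,\dot\vartheta=0\}$ and $\N_\pi=\{\vartheta=\pi,\dot\vartheta=0\}$. We write $\N_*=\N\setminus(\N_0\cup\N_\pi)$.

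Baxendale and Namachchivaya \cite{BN} analyzed the transverse Lyapunov exponent $\lambda_0$ of $\N_0$. They conjectured that a further stationary measure appears on $\N_*$ when $\lambda_0>0$. Chen, Hong and Wang \cite{CHW} proved that \eqref{SDE} generates a random dynamical system (RDS) with a random attractor. They also constructed a discretization that approximates the attractor and preserves the sign of $\lambda_0$. Their simulations show a top Lyapunov exponent of the four-dimensional system that increases with $\sigma$ and becomes positive, together with an attractor of complicated shape. However, $\lambda_0$ only describes how solutions leave $\N_0$, and it does not determine the motion that follows. Two questions remain.
\begin{itemize}
\item[(Q1)] Is the motion after activation of the pendulum chaotic, and at what rate do nearby solutions separate?
\item[(Q2)] Is the random attractor a fractal, and what is its dimension?
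\end{itemize}

We answer both questions for large $\sigma$, with no condition on the other parameters. Put $S=(1-\gamma\sin^2\vartheta)^{-1/2}$ and
\begin{equation}\label{Lambda}
\Lambda_0=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}\approx0.289,\qquad
\Lambda=\Lambda_0\left(\frac{\int_0^{2\pi}S^7\cos^2\vartheta\,\rmd\vartheta}{\int_0^{2\pi}S^{-1}\rmd\vartheta}\right)^{1/3}.
\end{equation}
For large $\sigma$ there is exactly one stationary measure $\hat\nu$ on $\N_*$, and every solution starting in $\N_*$ converges to it in law (Theorem \ref{thm:measure}). For (Q1), we prove that its Lyapunov exponents satisfy
\begin{equation}\label{main1}
\lim_{\sigma\to\infty}\sigma^{-2/3}(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(\Lambda,0,0,-\Lambda).
\end{equation}
Moreover, every nonzero tangent vector at every point of $\N_*$ almost surely grows at the rate $\lambda_1$ (Theorem \ref{thm:spectrum}). For (Q2), we prove that the sample measures of $\hat\nu$ are exact dimensional, that their dimension $D$ is given by the Kaplan--Yorke formula, and that
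\begin{equation}\label{main2}
\lim_{\sigma\to\infty}\sigma^{2/3}(4-D)=\frac{2(\zeta_1+\zeta_2)}{\Lambda}\,
\frac{\int_0^{2\pi}S\,\rmd\vartheta}{\int_0^{2\pi}S^{-1}\rmd\vartheta}.
\end{equation}
The random attractor satisfies $3<D\le\dim_H A(\omega)<4$ almost surely (Corollary \ref{cor:strange}). To our knowledge, this is the first proof of chaos for a stochastic autoparametric system. The threshold for $\sigma$ is not explicit, and we do not treat discretizations.

The power $2/3$ and the constant $\Lambda_0$ come from a planar nilpotent linear equation \cite{AX,PW}. The same equation governs planar oscillators with weak noise \cite{BG,Bax26} and the Hopf normal form with strong shear \cite{Bax25,CE}. For weakly damped conservative systems of higher dimension, the Fisher information method \cite{BBPS} gives positivity but not the size of the exponent. The closest result to \eqref{main1} that we know is due to Kalgi and Punshon-Smith \cite{KPS}. They find the sharp asymptotics of the top exponent of a three-dimensional Euler triad forced in all directions. Their limiting tangent dynamics has a neutral line, and they point to neutral subspaces of higher dimension as an open difficulty. The Kaplan--Yorke formula was proved by Ledrappier and Young \cite{LY} for sufficiently nondegenerate random diffeomorphisms of compact manifolds.

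There are three difficulties for \eqref{SDE}. First, the noise is one-dimensional and leaves $\N_0$ and $\N_\pi$ invariant, so we must show, uniformly in $\sigma$, that solutions spend little time near these planes. We use a logarithmic Lyapunov function, as in \cite{Bax94,Ben,CZH}. Second, the limiting tangent dynamics has a neutral plane, formed by the block directions, in which tangent vectors might be trapped. We prove that H\"ormander's condition holds for the solution together with its whole Jacobian matrix. Since the brackets are polynomial in $\sigma^{-1/2}$, an estimate of Kusuoka and Stroock then gives a density bound that is polynomial in $\sigma$. This loss is negligible after a logarithmic number of growth times. Escape in logarithmic time is also the mechanism in Hairer and Stacy \cite{HS}, who obtain it for transverse exponents by a Wiener chaos expansion. Third, the state space is not compact, so the theorem of \cite{LY} does not apply. We prove the dimension formula directly, using an energy integral with a random weight and a lemma of Falconer \cite{Fal88}.

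Section \ref{Sec:pre} introduces the coordinates and the tools. Section \ref{Sec:measure} constructs $\hat\nu$. Section \ref{Sec:lyap} proves \eqref{main1}, and Section \ref{Sec:dim} proves the results on dimension. Section \ref{Sec:proof} contains the proofs of three propositions stated in Sections \ref{Sec:measure} and \ref{Sec:lyap}.

\section{Preliminary}\label{Sec:pre}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\nu(f)=\int f\,\rmd\nu$. Stationary measures are probability measures. Positive constants $c,C$ may change from line to line. They do not depend on $\sigma\ge1$, except in statements where $\sigma$ is fixed.

Let $(\Omega,\mathcal F,\PP,\theta)$ be the two-sided Wiener space with its shift. By \cite[Theorem 3.1]{CHW}, system \eqref{SDE} generates an RDS $\varphi_t=\varphi(t,\omega,\cdot)$ on $\N$ with a random attractor $A(\omega)$. This is a compact random set that satisfies $\varphi(t,\omega,A(\omega))=A(\theta_t\omega)$ and attracts compact sets in the pullback sense.

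\subsection{A change of variables}
Let $u=\int_0^\vartheta S^{-1}\rmd\vartheta'$. This variable ranges over a circle $\mathbb S$ of length at least $4$, whose normalized Lebesgue measure is denoted by $\m$. We regard $\vartheta$, $S$ and $g=S\sin\vartheta$ as analytic functions of $u$, and a prime denotes $\rmd/\rmd u$. Then
\[
(\cos\vartheta)'=-g,\qquad g'=S^4\cos\vartheta,\qquad S^2=1+\gamma g^2,\qquad \m(g)=0 .
\]
The function $g$ has two zeros, at which $g'=\pm1$. With $\beta^2=\m(g'^2)$, formula \eqref{Lambda} reads $\Lambda=\Lambda_0\beta^{2/3}$.

In terms of $Q=\ell+\gamma\cos\vartheta$, system \eqref{SDE} becomes
\[
\ddot Q=\sigma\dot W-\kappa_1\ell-2\zeta_1\dot\ell,\qquad \ddot u=g\,(\ddot Q-\kappa_2)-2\zeta_2S^2\dot u .
\]
We use the coordinates
\[
x=(q,p,u,w)=(Q/\sigma,\ \dot Q/\sigma,\ u,\ \dot u/\sigma),\qquad z=(q,p,w),
\]
and the corresponding flat distance $d$ on $\N$. Put $l=q-\gamma\sigma^{-1}\cos\vartheta$ and $\dot l=p+\gamma gw$. Then
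\begin{equation}\label{system}
\rmd x=V(x)\,\rmd t+X(x)\,\rmd W,\qquad V=\sigma w\partial_u+Y,\qquad X=\partial_p+g\partial_w,
\end{equation}
where
\[
Y=p\partial_q-(\kappa_1l+2\zeta_1\dot l)X-(2\zeta_2S^2w+\kappa_2\sigma^{-1}g)\partial_w .
\]
Since $(DX)X=0$, the It\^o and Stratonovich forms agree. The generator is $\mathcal L=V+\frac12X^2$. We have $\N_0\cup\N_\pi=\{g=w=0\}$, and the $w$-component $Y^w$ of $Y$ satisfies
\begin{equation}\label{Ybound}
|Y|+\|DY\|\le C(1+|z|),\qquad |Y^w|\le C\big(|w|+|g|(1+|z|)\big).
\end{equation}

\begin{lemma}\label{le:moments}
For all $k\ge1$ and $x\in\N$ we have $\limsup_{t\to\infty}\E_x|z_t|^k\le C_k$, and every stationary measure $\nu$ satisfies $\nu(|z|^k)\le C_k$. The constant $C_k$ does not depend on $\sigma\ge1$.
\end{lemma}

\begin{proof}
Let $H=1+\frac12(p^2+\gamma w^2+\kappa_1l^2)+\gamma\kappa_2\sigma^{-2}(1-\cos\vartheta)+\delta lp$. Then
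\[
\mathcal LH=-2\zeta_1\dot l^2-2\gamma\zeta_2S^2w^2+\tfrac12S^2+\delta\big(p\dot l-\kappa_1l^2-2\zeta_1l\dot l\big).
\]
For small $\delta>0$, the function $H$ is comparable to $1+|z|^2$ and satisfies $\mathcal LH\le-cH+C$ and $|XH|^2\le CH$. Hence $\mathcal LH^k\le-cH^k+C_k$, which gives both claims.
\end{proof}

\begin{lemma}\label{le:flow}
Fix $\sigma,T>0$. The map $\varphi_T$ is smooth and injective, and $J=D\varphi_T(x)$ satisfies
\begin{equation}\label{det}
\det J=\exp\Big(-2(\zeta_1+\zeta_2)\int_0^TS^2(u_t)\,\rmd t\Big).
\end{equation}
For a sufficiently large constant $C$, the radius
\[
\varrho(\omega,x)=\exp\Big(-C\Big(1+|z_0|^2+|z_T|^2+\int_0^T|z_t|^2\rmd t\Big)\Big)
\]
has the following properties: $\|J^{\pm1}\|\le1/(4\varrho)$, and for $|v|\le\varrho$ and $0<r\le\varrho$,
\begin{gather}
|\varphi_T(x+v)-\varphi_T(x)-Jv|\le\tfrac12|Jv|,\qquad \det D\varphi_T(x+v)\le2\det J,\label{linear}\\
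\varphi_T(B(x,r))\supset B\big(\varphi_T(x),\,r/(2\|J^{-1}\|)\big).\label{ball}
\end{gather}
\end{lemma}

\begin{proof}
The change of variables $w\mapsto w-gp$ preserves volume and makes the noise additive. The equation can then be solved path by path as an ordinary differential equation. This gives smoothness, injectivity, and continuous dependence on $\omega$. Liouville's formula and $\operatorname{div}V=-2(\zeta_1+\zeta_2)S^2$ give \eqref{det}.

The new drift and its first two derivatives are $O(1+|z|^2)$. The derivatives of the change of variables and of its inverse are $O(1+|z|)$. Apply Gronwall's inequality to the difference of two solutions and to the first two variational equations. It shows that $D\varphi_T$, $(D\varphi_T)^{-1}$ and $D^2\varphi_T$ are bounded by $\Theta$ on $B(x,1/\Theta)$, where $1/\Theta$ has the same form as $\varrho$. Taking for $\varrho$ a high power of $1/\Theta$ gives \eqref{linear}. Finally, $\varphi_T(B(x,r))$ is open, and by \eqref{linear} its boundary does not meet the ball in \eqref{ball}. This proves \eqref{ball}.
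\end{proof}

Since $\varphi_t$ is injective and maps each of $\N_0,\N_\pi$ onto itself, it maps $\N_*$ into $\N_*$.

\subsection{Lyapunov exponents and sample measures}\label{Sec:sample}
Let $\hat\nu$ be an ergodic stationary measure. By Lemma \ref{le:moments} and \eqref{Ybound}, the multiplicative ergodic theorem \cite{Arnold} applies and gives exponents $\lambda_1\ge\dots\ge\lambda_4$. They are the same in the variables of \eqref{SDE}, because the change of variables and its inverse have derivatives of polynomial growth. By \eqref{det},
\begin{equation}\label{sum}
\lambda_\Sigma:=\lambda_1+\dots+\lambda_4=-2(\zeta_1+\zeta_2)\,\hat\nu(S^2)<0 .
\end{equation}
For $j\le s\le j+1$ put $\lambda(s)=\lambda_1+\dots+\lambda_j+(s-j)\lambda_{j+1}$. If $\lambda_1>0$, this concave function has exactly one zero $D\in(0,4)$, called the Kaplan--Yorke dimension. If $\lambda(3)\ge0$, then $D=4-\lambda_\Sigma/\lambda_4$.

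The sample measures are the almost sure weak limits
\[
\mu_\omega=\lim_{t\to\infty}\varphi(t,\theta_{-t}\omega,\cdot)_*\hat\nu ;
\]
see \cite[Section 1.7]{Arnold}. They depend only on the past of $\omega$, and they satisfy $\E\mu_\omega=\hat\nu$ and $\varphi(t,\omega,\cdot)_*\mu_\omega=\mu_{\theta_t\omega}$. Pullback attraction of compact sets gives $\mu_\omega(A(\omega))=1$. Under $\mu_\omega(\rmd x)\PP(\rmd\omega)$, the orbit of $x$ is a two-sided stationary solution. Its past up to any time is independent of the later increments of $W$.

\subsection{Auxiliary results}
The first result concerns the planar equation $\rmd\xi_1=\xi_2\,\rmd s$, $\rmd\xi_2=b\,\xi_1\rmd B_s$.

\begin{lemma}\label{le:model}
For each $b>0$ there is a smooth function $\Psi_b$ on $\R^2\setminus\{0\}$ such that $\Psi_b-\log|\xi|$ is homogeneous of degree zero and
\[
\big(\xi_2\partial_1+\tfrac12b^2\xi_1^2\partial_2^2\big)\Psi_b=\Lambda_0b^{2/3}.
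\]
\end{lemma}

\begin{proof}
Let $b=1$. The two coefficient matrices generate $\mathfrak{sl}_2$, so the induced diffusion on the projective line satisfies the parabolic H\"ormander condition. It is elliptic except at one point, where its drift does not vanish. It is therefore exponentially mixing. The Poisson equation for the centered drift of $\log|\xi|$ thus has a solution, which is smooth by hypoellipticity. The mean of this drift is the top Lyapunov exponent, which equals $\Lambda_0$ by \cite{AX}; see also \cite{Bax26}. For general $b$, take $\Psi_b(\xi)=\Psi_1(\xi_1,b^{-2/3}\xi_2)$.
\end{proof}

We also use two published estimates.

\smallskip
\noindent\textbf{(KS)} \cite[Corollary 3.25]{KS}; see also \cite{BT}. Let $V_0,V_1$ be smooth vector fields on a Euclidean space, bounded together with all their derivatives. Put
\[
\mathsf V_n(y)=1\wedge\min_{|e|=1}\sum\langle Z(y),e\rangle^2,
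\]
where the sum is over the brackets $Z=[V_{i_1},[\dots,[V_{i_j},V_1]]]$ with $0\le j<n$. If $\mathsf V_n(y)>0$, the solution of $\rmd y=V_0\,\rmd t+V_1\circ\rmd B$ started at $y$ has, at time $t>0$, a density bounded by $C\mathsf V_n(y)^{-k}$. The constants $C,k$ depend only on the dimension, on $n$ and $t$, and on bounds for $|y|$, for the fields and for their derivatives.

\smallskip
\noindent\textbf{(F)} \cite[Lemma 2.2]{Fal88}. Let $J\in GL_4(\R)$ have singular values $\alpha_1\ge\dots\ge\alpha_4$. For a non-integer $s\in(0,4)$ put $j=\lfloor s\rfloor$ and $\Phi^s(J)=\alpha_1\cdots\alpha_j\alpha_{j+1}^{s-j}$. Then $\int_{|y|\le N}|Jy|^{-s}\rmd y\le C(N,s)/\Phi^s(J)$.

\section{Stationary measure for the activated pendulum}\label{Sec:measure}

Let $\mathfrak g$ be the smallest Lie algebra of vector fields that contains $X$ and is stable under bracketing with $V$. It is spanned by the brackets $[Z_1,[\dots,[Z_j,X]]]$ with $Z_i\in\{V,X\}$. The next two propositions hold for every $\sigma>0$ and are proved in Section \ref{Sec:proof}.

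\begin{prop}\label{prop:control}
For $x\in\N_*$ and $t>0$, the set $\{\varphi(t,\omega,x):\omega\text{ piecewise linear}\}$ is dense in $\N$.
\end{prop}

\begin{prop}\label{prop:hormander}
For every $x\in\N_*$, we have $\{(Z(x),DZ(x)):Z\in\mathfrak g\}=\R^4\times\R^{4\times4}$.
\end{prop}

The pair $(x_t,D\varphi_t(x))$ solves the equation on $\N\times GL_4(\R)$ whose coefficients are the lifts of $V$ and $X$, where $\tilde Z(x,J)=(Z(x),DZ(x)J)$. Lifting commutes with brackets. Proposition \ref{prop:hormander} is therefore the parabolic H\"ormander condition for this pair.

\begin{coro}\label{cor:ergodic}
Let $\sigma>0$ and $x\in\N_*$. For $t>0$, the law of $(x_t,D\varphi_t(x))$ is absolutely continuous. There is at most one stationary measure $\hat\nu$ with $\hat\nu(\N_*)=1$. If it exists, then it is absolutely continuous, the law of $x_t$ converges to it in total variation, and for every $v\ne0$,
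\begin{equation}\label{everyvector}
\lim_{t\to\infty}\frac1t\log|D\varphi_t(x)v|=\lambda_1\qquad\PP\text{-a.s.}
\end{equation}
\end{coro}

\begin{proof}
Absolute continuity follows from (KS) by cutting off the coefficients outside larger and larger compact sets. On $\N_*$ the process is strong Feller by H\"ormander's condition \cite{IK}. It is irreducible by Proposition \ref{prop:control} and continuity in $\omega$. Doob's theorem \cite{DZ,KSch} gives uniqueness, convergence in total variation, and equivalence of the transition probabilities with $\hat\nu$.

For $\hat\nu$-almost every $x_1$ and almost every $\theta_1\omega$, the vectors at $x_1$ that do not grow at the rate $\lambda_1$ form a proper subspace. The pair $(x_1,D\varphi_1(x)v)$ is absolutely continuous and independent of $\theta_1\omega$, so it avoids this subspace almost surely.
\end{proof}

From now on we write $\eps=\sigma^{-1/3}$.

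\begin{thm}\label{thm:measure}
For all sufficiently large $\sigma$, there is a unique stationary measure $\hat\nu$ with $\hat\nu(\N_*)=1$. It satisfies
\begin{equation}\label{smallw}
\hat\nu(|w|\le\delta)\le C\delta\qquad\text{for all }\delta\ge\eps .
\end{equation}
As $\sigma\to\infty$, it converges weakly to the product $\nu_\infty$ of $\m(\rmd u)$ and a nondegenerate Gaussian law in $z$.
\end{thm}

\begin{proof}
Put $\bar w=w/\eps$. On functions of $(u,\bar w)$,
\begin{equation}\label{fastgen}
\eps^2\mathcal L=\bar w\,\partial_u+\tfrac12g^2\partial_{\bar w}^2+\eps Y^w\partial_{\bar w}.
\end{equation}

We first prove existence. Let $\xi=(u-u_0,\bar w)$, where $u_0$ is the zero of $g$ nearest to $u$. Then $g^2=\xi_1^2+O(\xi_1^4)$, and $|Y^w|\le C(1+|z|)|\xi|$ by \eqref{Ybound}. Lemma \ref{le:model} gives, for $0<|\xi|\le1/2$,
\[
\eps^2\mathcal L\Psi_1(\xi)=\Lambda_0+O(|\xi|^2)+O\big(\eps(1+|z|)\big).
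\]
Fix $a\in(0,1/4)$ such that the term $O(|\xi|^2)$ is at most $\Lambda_0/2$ in modulus on $\mathcal B=\{|\xi|<a\}$. Put $\mathcal S=\{a\le|\xi|\le2a\}$. Let $f$ be the product of $\Psi_1(\xi)$ and a smooth function of $\xi$ that equals $1$ on $\mathcal B$ and vanishes outside $\mathcal B\cup\mathcal S$. On $\N_*$, the function $f$ is bounded above, $Xf$ is bounded, and
\[
\eps^2\mathcal Lf\ge\tfrac12\Lambda_0\mathbf 1_{\mathcal B}-C\mathbf 1_{\mathcal S}-C\eps(1+|z|).
\]
Start from $x\in\N_*$. By Lemma \ref{le:moments}, the time averages of the laws of $x_t$ have a weak limit point $\nu$, which is stationary. Since $f$ is bounded above, It\^o's formula gives $\limsup_{t\to\infty}t^{-1}\int_0^t\E_x\mathcal Lf(x_s)\,\rmd s\le0$. As $\mathcal B$ is open and $\mathcal S$ is closed, it follows that
\begin{equation}\label{repel}
\nu(\mathcal B)\le C\nu(\mathcal S)+C\eps .
\end{equation}
If $\nu(\N_*)=0$, then $\nu(\mathcal B)=1$ and $\nu(\mathcal S)=0$, which is impossible for small $\eps$. Hence the normalized restriction of $\nu$ to $\N_*$ is a stationary measure $\hat\nu$. By Corollary \ref{cor:ergodic}, it is unique and $\nu=\hat\nu$.

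We next prove \eqref{smallw}. Let $\eps\le\delta\le1$, and fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. We apply $\hat\nu(\mathcal LF)=0$ to two test functions. First take $F=F(w)$ with $F'(0)=0$ and $F''(w)=\chi(w/(2\delta))$. Since $|F'|\le C\delta$, we get
\[
\hat\nu\big(g^2\mathbf 1_{|w|\le2\delta}\big)\le C\delta .
\]
Then take $F=G(u)h(\bar w)$, where $G'=\m(g^2)-g^2$ and $h=\bar w(1+\bar w^2)^{-1}\chi(\eps\bar w/\delta)$. The first two derivatives of $h$ are bounded uniformly in $\eps$ and $\delta$, and $h$ vanishes for $|w|>2\delta$. So \eqref{fastgen} gives
\[
\m(g^2)\,\hat\nu(\bar wh)\le C\hat\nu\big(g^2\mathbf 1_{|w|\le2\delta}\big)+C\eps\le C\delta .
\]
Outside $\mathcal B$ we have $g^2+\bar w^2/(1+\bar w^2)\ge c$. Therefore $\hat\nu(\{|w|\le\delta\}\setminus\mathcal B)\le C\delta$. Taking $\delta=\eps$ gives $\hat\nu(\mathcal S)\le C\eps$, and then $\hat\nu(\mathcal B)\le C\eps$ by \eqref{repel}. This proves \eqref{smallw}.

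Finally, the measures $\hat\nu$ are tight by Lemma \ref{le:moments}. Let $\nu_\infty$ be a limit point. Dividing $\hat\nu(\mathcal LF)=0$ by $\sigma$ gives $\nu_\infty(w\partial_uF)=0$ for $F\in C_c^\infty(\N)$. By \eqref{smallw}, $\nu_\infty(w=0)=0$. Hence $\nu_\infty=\m\otimes\nu'$ for some law $\nu'$ of $z$. For test functions of $z$ alone, the identity $\m(g)=0$ shows that $\nu'$ annihilates the range of
\[
p\partial_q-(\kappa_1q+2\zeta_1p)\partial_p+\tfrac12\partial_p^2-\m(2\zeta_1\gamma g^2+2\zeta_2S^2)\,w\partial_w+\tfrac12\m(g^2)\partial_w^2 .
\]
By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, $\nu'$ is the invariant law of this Ornstein--Uhlenbeck process. That law is a nondegenerate Gaussian.
\end{proof}

\section{Lyapunov exponents for large noise}\label{Sec:lyap}

In this section the initial condition has law $\hat\nu$ unless a starting point is indicated, and $o(1)$ refers to $\sigma\to\infty$.

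\subsection{The rescaled linearization}
We pass to the time $s=t/\eps^2$ and the Brownian motion $B_s=\eps^{-1}W_{\eps^2s}$. Put
\[
M_s=\Sigma\,D\varphi_{\eps^2s}\,\Sigma^{-1},\qquad \Sigma=\operatorname{diag}(\eps^{-1},\eps^{-1},1,\eps^{-1}).
\]
Let $\mathsf N$ be the matrix with entry $1$ in position $(3,4)$ and zeros elsewhere. By \eqref{system} and \eqref{Ybound},
\begin{equation}\label{M}
\rmd M=(\mathsf N+\mathsf R_s)M\,\rmd s+g'(u)\mathsf N^\top M\,\rmd B,\qquad M_0=I,\qquad \|\mathsf R_s\|\le C\eps(1+|z|),
\end{equation}
where $\mathsf R=\eps^2\Sigma(DY)\Sigma^{-1}$ and $u,z$ are evaluated at time $\eps^2s$.

Let $O$ be the rotation by $\pi/2$ in the last two coordinates. Since $\mathsf N^2=0$ and $O\mathsf N^\top O^{-1}=-\mathsf N$, the matrix $OM^{-\top}O^{-1}$ solves an equation of the same form, with $-O\mathsf R^\top O^{-1}$ in place of $\mathsf R$. Applying It\^o's formula to the logarithms of the norms of the columns, we obtain for every equation of the form \eqref{M}
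\begin{equation}\label{crude}
\E\sup_{s\le T}\log^2\|M_s^{\pm1}\|\le C(1+T)^2 .
\end{equation}

\begin{lemma}\label{le:cone}
Let $M$ solve an equation of the form \eqref{M} with adapted $\mathsf R$. Let $\xi_0\in\R^2$ be a unit vector, write $M_s(0,\xi_0)^\top=(\eta_s,\xi_s)^\top\in\R^2\times\R^2$, and let $\tau$ be the first time at which $|\eta_s|=|\xi_s|$. Then
\[
\E\sup_{s\le T\wedge\tau}\big|\log|\xi_s|-\Lambda s\big|\le C\big(1+\sqrt T+\sqrt\eps\,T\big).
\]
\end{lemma}

\begin{proof}
Let $h=\frac12\xi_1^2\partial_2^2\Psi_\beta$, which is smooth and homogeneous of degree zero. Before time $\tau$, the term containing $\mathsf R$ is $O(\eps(1+|z|)|\xi|)$. Lemma \ref{le:model} therefore gives
\[
\rmd\Psi_\beta(\xi)=\Big[\Lambda+(g'^2-\beta^2)h(\xi)+O\big(\eps(1+|z|)\big)\Big]\rmd s+O(1)\,\rmd B .
\]
To remove the oscillating term, choose $G$ on $\mathbb S$ with $G'=g'^2-\beta^2$, and put $\chi(w)=\eps w/(\eps+w^2)$. Then $|\chi|\le\sqrt\eps$, $|\chi'|\le1$ and $|\chi''|\le C/\sqrt\eps$. Since $\rmd u=\eps^{-1}w\,\rmd s$ and $\rmd w=\eps^2Y^w\rmd s+\eps g\,\rmd B$, we have
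\[
\rmd\big(G(u)\chi(w)h(\xi)\big)=\Big[(g'^2-\beta^2)h(\xi)\frac{w^2}{\eps+w^2}+O\big(\sqrt\eps(1+|z|)\big)\Big]\rmd s+O(1)\,\rmd B .
\]
The function $\Psi_\beta-G\chi h$ differs from $\log|\xi|$ by a bounded amount. Its drift is
\[
\Lambda+O\Big(\frac{\eps}{\eps+w^2}+\sqrt\eps(1+|z|)\Big).
\]
The error has $\hat\nu$-mean at most $C\sqrt\eps$, by Lemma \ref{le:moments} and by summing \eqref{smallw} over dyadic ranges of $|w|$. Doob's inequality bounds the martingale part by $C\sqrt T$.
\end{proof}

\begin{lemma}\label{le:growth}
Fix $m>0$ and put $T=m\log\sigma$. With probability $1-o(1)$,
\[
\|D\varphi_{\eps^2T}\|\ge\sigma^{\Lambda m-1}\qquad\text{and}\qquad\|(D\varphi_{\eps^2T})^{-1}\|\ge\sigma^{\Lambda m-1}.
\]
\end{lemma}

\begin{proof}
The bound in Lemma \ref{le:cone} is $o(\log\sigma)$. So, with probability $1-o(1)$, the supremum there is at most $\frac14\log(1/\eps)$ and $\int_0^T(1+|z|)\,\rmd s\le\eps^{-1/4}$. On this event, $|\xi_{s'}|\le\eps^{-1/2}|\xi_s|$ whenever $s'\le s\le T\wedge\tau$. Only $\mathsf R$ contributes to the equation for $\eta$, so for $s\le T\wedge\tau$,
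\[
|\eta_s|\le C\eps\int_0^s(1+|z|)|\xi_{s'}|\,\rmd s'\le C\eps^{1/4}|\xi_s| .
\]
Hence $\tau>T$ for small $\eps$, and $\|M_T\|\ge\eps^{1/4}e^{\Lambda T}$. Since $\|D\varphi_{\eps^2T}\|\ge\eps\|M_T\|$, the first bound follows. The same argument for $OM^{-\top}O^{-1}$ gives the second.
\end{proof}

\subsection{Asymptotics of the spectrum}
Lemma \ref{le:growth} shows that some vector grows, but Lyapunov exponents also depend on how successive time intervals fit together. The following proposition, proved in Section \ref{Sec:proof}, keeps the incoming vector away from the directions that fail to grow.

\begin{prop}\label{prop:density}
For every $\delta>0$ there are compact sets $K\subset\N$ and $\mathcal C\subset\N\times GL_4(\R)$ and constants $C,k$, all independent of $\sigma$, with the following properties. For large $\sigma$, we have $\hat\nu(K)\ge1-\delta$. For $x\in K$, the law of $(x_{1/\sigma},D\varphi_{1/\sigma}(x))$ is the sum of a measure with density at most $C\sigma^k\mathbf 1_{\mathcal C}$ and a measure whose mass is $o(1)$ uniformly on $K$.
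\end{prop}

\begin{thm}\label{thm:spectrum}
The Lyapunov exponents of $\hat\nu$ satisfy \eqref{main1}. In particular, for all sufficiently large $\sigma$, the limit \eqref{everyvector} is positive for every $x\in\N_*$ and every $v\neq0$.
\end{thm}

\begin{proof}
We first bound $\lambda_1+\lambda_2$ from above. Let $M^0$ solve \eqref{M} with $\mathsf R=0$. It is block diagonal, with the identity in the first block and a matrix of determinant one in the second. Hence $\|\wedge^2M^0_T\|=\|M^0_T\|$. Lemma \ref{le:cone}, in which now $\tau=\infty$, gives
\[
\E\log\|\wedge^2M_T^0\|\le\Lambda T+C(1+\sqrt T+\sqrt\eps\,T).
\]
The matrix $U=(M^0)^{-1}M$ solves $\rmd U/\rmd s=(M^0)^{-1}\mathsf RM^0U$. For fixed $T$, it follows from \eqref{crude} that $\log\|U_T\|$ tends to zero in probability and is bounded in $L^2$. By subadditivity,
\[
\eps^2T(\lambda_1+\lambda_2)\le\E\log\|\wedge^2M_T\|\le\Lambda T+C(1+\sqrt T)+o(1).
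\]
Letting $\sigma\to\infty$ and then $T\to\infty$, we obtain
\begin{equation}\label{upper}
\limsup_{\sigma\to\infty}\eps^2(\lambda_1+\lambda_2)\le\Lambda .
\end{equation}

We next bound $\lambda_1$ from below. Fix $\delta>0$, take $K$ and $k$ from Proposition \ref{prop:density}, and fix $m>(k+2)/\Lambda$. Put
\[
t_0=\sigma^{-1}+\eps^2m\log\sigma,\qquad J=D\varphi_{t_0}(x)=J''J',\qquad J'=D\varphi_{1/\sigma}(x).
\]
The matrix $J''$ is a function of $x'=x_{1/\sigma}$ and of the later noise $\omega''=\theta_{1/\sigma}\omega$. Choose measurably a top right singular vector $e=e(x',\omega'')$ of $J''$, with $|e|=1$. Then
\[
|Jv|\ge\|J''\|\,|\langle e,J'v\rangle| .
\]
Let $|v|=1$. For fixed $x'$ and $\omega''$, the matrices $J'$ in a bounded set that satisfy $|\langle e,J'v\rangle|\le r$ occupy a volume at most $Cr$. Since $\omega''$ is independent of $(x',J')$, Proposition \ref{prop:density} gives
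\[
\sup_{x\in K}\ \sup_{|v|=1}\PP_x\big(|\langle e,J'v\rangle|\le\sigma^{-k-1}\big)=o(1).
\]
Define
\[
\pi(x)=\sup_{|v|=1}\PP_x\big(|Jv|<\sigma^{\Lambda m-k-2}\big).
\]
If $x$ has law $\hat\nu$, so does $x'$, and Lemma \ref{le:growth} applies to $J''$. Hence $\hat\nu(\pi)\le\delta+o(1)$.

On the exceptional event we use $\log|Jv|\ge-\log\|J^{-1}\|$. This gives
\[
\inf_{|v|=1}\E_x\log|Jv|\ge(1-\pi(x))(\Lambda m-k-2)\log\sigma-\sqrt{\pi(x)}\,\big(\E_x\log^2\|J^{-1}\|\big)^{1/2}.
\]
By \eqref{crude}, $(\E\log^2\|J^{-1}\|)^{1/2}\le C(1+m)\log\sigma$, where $C$ does not depend on $\delta$ or $m$. By the Markov property and stationarity, every unit vector $v_0$ satisfies
\[
\frac1n\E\log|D\varphi_{nt_0}v_0|\ge\int\inf_{|v|=1}\E_x\log|Jv|\ \hat\nu(\rmd x).
\]
The upper limit of the left side as $n\to\infty$ is at most $\lambda_1t_0$. Using the Cauchy--Schwarz inequality and $t_0\sim\eps^2m\log\sigma$, we conclude that
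\[
\liminf_{\sigma\to\infty}\eps^2\lambda_1\ge(1-\delta)\Big(\Lambda-\frac{k+2}m\Big)-C\sqrt\delta\Big(1+\frac1m\Big).
\]
Letting $m\to\infty$ and then $\delta\to0$ gives $\liminf\eps^2\lambda_1\ge\Lambda$.

The same argument applies to the cocycle $(D\varphi_t)^{-\top}$, whose top exponent is $-\lambda_4$. Indeed, \eqref{crude} and Lemma \ref{le:growth} cover inverses. The density bound of Proposition \ref{prop:density} also passes to $(J')^{-\top}$, because $J'\mapsto(J')^{-\top}$ is a diffeomorphism and $\mathcal C$ is compact. Thus $\limsup\eps^2\lambda_4\le-\Lambda$.

It remains to combine these bounds. By \eqref{upper} and the lower bound for $\lambda_1$, we have $\eps^2\lambda_2\le o(1)$. By \eqref{sum} and \eqref{upper}, we have $\eps^2(\lambda_3+\lambda_4)\ge-\Lambda-o(1)$, and therefore $\eps^2\lambda_3\ge-o(1)$. Since $\lambda_3\le\lambda_2$, both $\eps^2\lambda_2$ and $\eps^2\lambda_3$ tend to zero. The same two inequalities then give $\eps^2\lambda_1\to\Lambda$ and $\eps^2\lambda_4\to-\Lambda$.
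\end{proof}

\section{Dimension of the random attractor}\label{Sec:dim}

The two theorems of this section hold for any fixed $\sigma>0$.

\begin{thm}\label{thm:KY}
Suppose that there is a stationary measure $\hat\nu$ on $\N_*$ and that $\lambda_1>0$. Then, almost surely and for $\mu_\omega$-almost every $x$,
\[
D\le\liminf_{r\to0}\frac{\log\mu_\omega(B(x,r))}{\log r}\le\limsup_{r\to0}\frac{\log\mu_\omega(B(x,r))}{\log r}\le4-\frac{\lambda_\Sigma}{\lambda_4}.
\]
\end{thm}

\begin{proof}
Fix a non-integer $s\in(0,D)$, so that $\lambda(s)>0$. We first find a time $T$ and a positive random variable $\Pi$, depending on $x$ and on the noise in $[0,T]$, such that $\log\Pi$ is integrable and
\begin{equation}\label{weight}
\E\log\Pi<0,\qquad \E_x\big[\,2^s|D\varphi_T(x)v|^{-s}/\Pi\,\big]\le|v|^{-s}\quad\text{for all }x\in\N_*,\ v\ne0 .
\end{equation}
In the first inequality, $x$ has law $\hat\nu$.

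For $T>1$, write $J=D\varphi_T(x)=J''J'$ with $J'=D\varphi_1(x)$. By Corollary \ref{cor:ergodic}, the pair $(x_1,J')$ has a density $\mathsf p(x;\cdot)$, which we choose jointly measurable. Consider the event
\[
\mathcal E_N=\{\mathsf p(x;x_1,J')\le N,\ |z_1|\le N,\ \|J'\|\le N\}.
\]
It does not depend on $T$, and $\PP(\mathcal E_N)\to1$ as $N\to\infty$. For $|v|=1$, the image of Lebesgue measure on $\{\|J'\|\le N\}$ under $J'\mapsto J'v$ has a bounded density supported in $\{|y|\le N\}$. The matrix $J''$ is a function of $x_1$ and $\theta_1\omega$. Integrating first in $J'$ and using (F), we get
\[
\E_x\big[\mathbf 1_{\mathcal E_N}\Phi^s(J'')\,|J''J'v|^{-s}\big]\le C_N|v|^{-s},
\]
where $C_N$ does not depend on $x$, $v$ or $T$. Define
\[
\Pi=2^{s+1}C_N/\Phi^s(J'')\ \text{ on }\mathcal E_N,\qquad \Pi=2^{s+1}\|J^{-1}\|^s\ \text{ otherwise}.
\]
The second inequality in \eqref{weight} then holds. By $L^1$-convergence in Kingman's theorem,
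\[
\lim_{T\to\infty}\frac1T\E\log\Pi=-\lambda(s)\PP(\mathcal E_N)+s|\lambda_4|\,\PP(\mathcal E_N^c).
\]
This is negative for large $N$, which proves \eqref{weight} for large $T$.

We now estimate an energy integral. Take the two-sided stationary solution of Section \ref{Sec:sample}. From here on, $x_k$ denotes its value at time $kT$, and $J_k,\Pi_k,\varrho_k$ denote the quantities attached to the interval $[kT,(k+1)T]$. They form a stationary ergodic sequence by Corollary \ref{cor:ergodic}, and $\log\varrho_k$ is integrable by Lemma \ref{le:moments}. Put $b_k=(2/\varrho_k^2)^s$, and choose $\delta>0$ with $\E\log\Pi+\delta<0$. By the ergodic theorem, the series
\[
U_k=\sum_{j<k}e^{\delta(k-j)}\,b_j\prod_{j<i<k}\Pi_i
\]
converges almost surely. It satisfies $U_k\ge1$ and $U_{k+1}=e^\delta(\Pi_kU_k+b_k)$.

Start a second solution at time $-nT$ from an independent point $y_{-n}$ with law $\hat\nu$, and drive it by the same noise. Let $v_k$ be a shortest vector with $y_k=x_k+v_k$, and put $Z_k=|v_k|^{-s}$. If $|v_k|\le\varrho_k$, then $|v_{k+1}|\ge\frac12|J_kv_k|$ by \eqref{linear}. Otherwise $|v_{k+1}|\ge\varrho_k^2/2$, by \eqref{ball} and injectivity. In both cases,
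\[
Z_{k+1}\le2^s|J_kv_k|^{-s}+b_k .
\]
Let $\mathcal F_k$ be generated by $y_{-n}$, by the $x_j$ with $j\le k$, and by the increments of $W$ up to time $kT$. Then $U_k$ and $v_k$ are $\mathcal F_k$-measurable, and \eqref{weight} gives
\[
\E\Big[\frac{Z_{k+1}}{U_{k+1}}\,\Big|\,\mathcal F_k\Big]\le e^{-\delta}\Big(\frac{Z_k}{U_k}+1\Big).
\]
Iterating from $k=-n$, we obtain
\[
\E\big[\mathbf 1_{\{Z_{-n}\le n\}}Z_0/U_0\big]\le ne^{-\delta n}+(e^\delta-1)^{-1}.
\]
The law of $Z_{-n}$ does not depend on $n$, and $Z_{-n}$ is finite because $\hat\nu$ has no atoms. Thus $\PP(Z_{-n}>n)\to0$. Given $(\omega,x_0)$, the law of $y_0$ is $\varphi(nT,\theta_{-nT}\omega,\cdot)_*\hat\nu$, which converges weakly to $\mu_\omega$. Replace $Z_0$ by $Z_0\wedge N'$, let $n\to\infty$, and then let $N'\to\infty$. This gives
\[
\E\Big[U_0^{-1}\int d(x_0,y)^{-s}\mu_\omega(\rmd y)\Big]\le(e^\delta-1)^{-1}.
\]
The integral is therefore finite almost surely, so $\mu_\omega(B(x_0,r))\le C(\omega,x_0)r^s$ for all $r$. Letting $s$ increase to $D$ proves the lower bound.

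For the upper bound, take a new $\delta>0$. Choose a new $T$ such that
\[
\E\log(2\|J_0^{-1}\|)\le(|\lambda_4|+\delta)T,\qquad \E\log(2\det J_0)\le(\lambda_\Sigma+\delta)T .
\]
Let $G_n(\omega)$ be the set of points $x_0$ that have a backward orbit satisfying
\begin{gather*}
\prod_{k=1}^n2\|J_{-k}^{-1}\|\le e^{(|\lambda_4|+2\delta)nT},\qquad \prod_{k=1}^n2\det J_{-k}\le e^{(\lambda_\Sigma+2\delta)nT},\\
\min_{1\le k\le n}\varrho_{-k}\ge e^{-\delta nT},\qquad |z_{-n}|\le e^{\delta nT}.
\end{gather*}
By the ergodic theorem, $\mu_\omega$-almost every point lies in $G_n(\omega)$ for all large $n$. Put $r_n=e^{-(|\lambda_4|+3\delta)nT}$. Note that $\|J_{-k}^{-1}\|\ge1$ by \eqref{det}.

Apply \eqref{ball} $n$ times. Every point within $r_n$ of some $x_0\in G_n(\omega)$ then has a backward orbit that lies within $\varrho_{-k}$ of $x_{-k}$ for $1\le k\le n$. By \eqref{linear} and a change of variables, the $r_n$-neighborhood of $G_n(\omega)$ has volume at most
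\[
e^{(\lambda_\Sigma+2\delta)nT}\operatorname{vol}\{|z|\le e^{\delta nT}+1\}\le Ce^{(\lambda_\Sigma+5\delta)nT}.
\]
Hence each set $\bigcap_{n\ge n_0}G_n(\omega)$ has upper box dimension at most $4-(|\lambda_\Sigma|-5\delta)/(|\lambda_4|+3\delta)$. These countably many sets carry $\mu_\omega$. The upper local dimension of $\mu_\omega$ therefore obeys the same bound almost everywhere \cite[Chapter 10]{Fal97}. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{thm}\label{thm:box}
For every $\sigma>0$, the upper box dimension of $A(\omega)$ is almost surely less than $4$.
\end{thm}

\begin{proof}
We first show that $\E\sup_{A(\omega)}|z|^2<\infty$. Let $o_t$ be the stationary solution of $\rmd o=-\alpha o\,\rmd t+\sigma\,\rmd W$. The absorbing set in the proof of \cite[Theorem 3.1]{CHW} gives, for every sufficiently large $\alpha$,
\[
\sup_{A(\omega)}|z|^2\le C(\alpha)\Big(1+o_0^2+\int_{-\infty}^0(1+o_t^4)\,e^{c_1t+c_2\int_t^0|o_r|\rmd r}\,\rmd t\Big),
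\]
with $c_1,c_2>0$ independent of $\alpha$. The functional $\int_t^0|o_r|\,\rmd r$ has mean at most $\sigma|t|/\sqrt{2\alpha}$. Its Lipschitz constant in Cameron--Martin directions is at most $\sigma\sqrt{|t|}/\alpha$. For large $\alpha$, Gaussian concentration therefore gives $\E\exp(2c_2\int_t^0|o_r|\rmd r)\le e^{c_1|t|}$. The claim follows by the Cauchy--Schwarz inequality.

Take $T=1$ in Lemma \ref{le:flow} and put $\bar\varrho(\omega)=\inf_{x\in A(\omega)}\varrho(\omega,x)$. By the invariance of $A$ and the claim, $\log\bar\varrho$ is integrable. So there is a constant $C$ such that, almost surely and for large $n$,
\[
\prod_{k=1}^n\bar\varrho(\theta_{-k}\omega)^2\ge e^{-Cn}.
\]
By \eqref{ball}, the $e^{-Cn}$-neighborhood of $A(\omega)$ is contained in the image under $\varphi(n,\theta_{-n}\omega,\cdot)$ of the $1$-neighborhood of $A(\theta_{-n}\omega)$. The latter has volume $e^{o(n)}$. By \eqref{det}, its image has volume at most $e^{-2(\zeta_1+\zeta_2)n+o(n)}$. The upper box dimension is thus at most $4-2(\zeta_1+\zeta_2)/C$.
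\end{proof}

\begin{coro}\label{cor:strange}
For all sufficiently large $\sigma$, the sample measure $\mu_\omega$ is almost surely exact dimensional, with dimension $D=4-\lambda_\Sigma/\lambda_4$, and
\[
3<D\le\dim_HA(\omega)<4 .
\]
Moreover, $D$ satisfies \eqref{main2}.
\end{coro}

\begin{proof}
By Theorem \ref{thm:spectrum}, $\lambda(3)>0$ for large $\sigma$. Then $D>3$, and the two bounds in Theorem \ref{thm:KY} coincide. Since $\mu_\omega(A(\omega))=1$, we have $\dim_HA(\omega)\ge D$. Theorem \ref{thm:box} gives $\dim_HA(\omega)<4$. Finally, $\lambda_\Sigma\to-2(\zeta_1+\zeta_2)\m(S^2)$ by \eqref{sum} and Theorem \ref{thm:measure}, while $\lambda_4\sim-\Lambda\sigma^{2/3}$. This is \eqref{main2}.
\end{proof}

\section{Proofs of propositions in Sections \ref{Sec:measure} and \ref{Sec:lyap}}\label{Sec:proof}

\subsection{Proof of Proposition \ref{prop:control}}
By continuity in $\omega$, we may replace $\dot W$ by any piecewise continuous control. The first equation of \eqref{SDE} then only determines the control, so it suffices to construct paths that satisfy the second equation.

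In either of the two strips where $\sin\vartheta\ne0$, put $\psi=\log|\tan(\vartheta/2)|\in\R$. The second equation becomes
\[
\ddot\ell=\kappa_2+\ddot\psi+2\zeta_2\dot\psi-\dot\psi^2\tanh\psi .
\]
Thus the path $\psi$ can be chosen freely, and it determines $\ell$. Given initial and final states in the same strip, choose a smooth $\psi$ on $[0,t]$ with the required end values of $(\psi,\dot\psi)$. Choose it to have signs $+,-,+$ at three times $0<t_1<t_2<t_3<t$. Replace $\psi(s)$ by $\psi(s)+n^{-1}a(s)\sin ns$, where $a\in C_c^\infty(0,t)$. As $n\to\infty$, the change in $(\dot\ell(t),\ell(t))$ converges to
\[
-\frac12\int_0^ta(s)^2\tanh\psi(s)\,(1,\,t-s)\,\rmd s .
\]
The vectors $(1,t-t_1)$, $-(1,t-t_2)$ and $(1,t-t_3)$ positively span $\R^2$. By concentrating $a$ near the times $t_i$, we can therefore approximate any prescribed change. So any two states in the same strip can be joined approximately, in any positive time.

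A point of $\N_*$ with $\sin\vartheta=0$ has $\dot\vartheta\ne0$ and enters a strip immediately. Each strip contains an open set of states that pass into the other strip, with zero control, in a given short time. Concatenating these motions proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:hormander}}
We use the convention $[Z,Z']=(DZ')Z-(DZ)Z'$. Below, $f$ denotes a function of $u$ alone.

We first show that $\mathfrak g$ contains an infinite-dimensional family of fields $f\partial_w$. From \eqref{system},
\[
V_1:=[X,V]=\partial_q+\sigma(g\partial_u-g'w\partial_w)-2\zeta_1S^2X-2\zeta_2S^2g\partial_w .
\]
It follows that
\[
[X,V_1]=-2\sigma gg'\partial_w,\qquad [V_1,f\partial_w]=\sigma(gf)'\partial_w .
\]
Hence $f_n\partial_w\in\mathfrak g$ for all $n\ge0$, where $f_0=gg'$ and $f_{n+1}=(gf_n)'$.

The functions $f_n$ are linearly independent. To see this, note that $gf_n=(g\partial_u)^n(g^2g')$. Between the two zeros of $g$, use the variable $t\in\R$ defined by $\rmd t=\rmd u/g$. A linear relation among the $f_n$ would make $g^2g'$ a nonzero exponential polynomial in $t$. This is impossible, because $g^2g'$ tends to zero both as $t\to+\infty$ and as $t\to-\infty$.

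By analyticity, the Wronskians of $(f_0,\dots,f_n)$, $n\ge0$, have only countably many zeros in total. Fix $u_*$ at which none of them vanishes. In particular, $gg'\ne0$ at $u_*$. Every finite jet at $u_*$ is then the jet of a linear combination of the $f_n$.

We now replace $(q,p)$ by $y=(q,\ p-2\zeta_1\gamma\sigma^{-1}\cos\vartheta)$. This does not affect the statement to be proved. In the coordinates $(y,u,w)$, we have $X=\partial_{y_2}+g\partial_w$ and
\begin{equation}\label{Vy}
V=(\mathsf Ay+\mathsf e\cos\vartheta)\cdot\partial_y+\sigma w\partial_u+\big(g\,(\mathsf Ay)_2-bw+k\big)\partial_w .
\end{equation}
Here $k$ is a function of $u$, and
\[
\mathsf A=\begin{pmatrix}0&1\\-\kappa_1&-2\zeta_1\end{pmatrix},\qquad \mathsf e=-\frac\gamma\sigma\,\mathsf A^2\begin{pmatrix}0\\1\end{pmatrix},\qquad b=2\zeta_2+2\gamma(\zeta_1+\zeta_2)g^2 .
\]
Note that $b'(u_*)\neq0$. Since $\kappa_1\ne0$, the vectors $\mathsf e,\mathsf{Ae}$ are independent, and so are the linear forms $(\mathsf Ay)_2,(\mathsf A^2y)_2$.

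Let $x_*$ be the point with $y=0$, $u=u_*$, $w=0$. Let $\bar{\mathfrak g}$ be the space of formal vector fields at $x_*$ each of whose finite jets is the jet of an element of $\mathfrak g$. It is a Lie algebra that is stable under bracketing with $V$, and it contains $f\partial_w$ for every formal series $f$. Hence it contains $\partial_{y_2}=X-g\partial_w$. From
\[
[\partial_{y_2},V]=\partial_{y_1}-2\zeta_1X,\qquad [f\partial_w,V]=\sigma(f\partial_u-f'w\partial_w)-bf\partial_w,
\]
it also contains $\partial_{y_1}$ and all the fields $B_f=f\partial_u-f'w\partial_w$. In particular, $\bar{\mathfrak g}$ contains all constant fields.

Let $\mathfrak h$ be the space of linear parts at $x_*$ of elements of $\bar{\mathfrak g}$. Subtracting constant fields shows that $\mathfrak h$ is a Lie algebra, and that it is stable under bracketing with the linear part of $V$. We claim that $\mathfrak h=\mathfrak{gl}_4$.

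Write $\tilde u=u-u_*$. We already know that $\mathfrak h$ contains $\tilde u\partial_w$ and $B_{\tilde u}=\tilde u\partial_u-w\partial_w$. From \eqref{Vy},
\[
[B_f,V]=-fg\,\mathsf e\cdot\partial_y-2\sigma f'w\partial_u+\big((fg)'(\mathsf Ay)_2-fb'w+(fk)'+\sigma f''w^2\big)\partial_w .
\]
Up to a multiple of $\tilde u\partial_w$, the linear part of this field is
\[
(fg)'\big((\mathsf Ay)_2\partial_w-\tilde u\,\mathsf e\cdot\partial_y\big)-fb'\,w\partial_w-2\sigma f'\,w\partial_u,
\]
with the coefficients evaluated at $u_*$. Choose $f$ so that $f$, $f'$ and $(fg)'$ do not vanish at $u_*$. The three terms are eigenvectors of $[B_{\tilde u},\cdot\,]$ with eigenvalues $1$, $0$ and $-2$, so each of them lies in $\mathfrak h$. Thus $\mathfrak h$ contains all linear fields in the variables $(\tilde u,w)$. Bracketing the first term with $w\partial_w$ shows that $(\mathsf Ay)_2\partial_w$ and $\tilde u\,\mathsf e\cdot\partial_y$ lie in $\mathfrak h$ separately.

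By \eqref{Vy}, the linear part of $V$ now equals $\mathsf Ay\cdot\partial_y$ modulo $\mathfrak h$. Bracketing with it gives $(\mathsf A^2y)_2\partial_w\in\mathfrak h$ and $\tilde u\,\mathsf{Ae}\cdot\partial_y\in\mathfrak h$. Hence $y_i\partial_w$ and $\tilde u\partial_{y_i}$ lie in $\mathfrak h$ for $i=1,2$. The remaining linear fields are obtained from
\[
[y_i\partial_w,w\partial_u]=y_i\partial_u,\qquad[w\partial_u,\tilde u\partial_{y_i}]=w\partial_{y_i},\qquad[y_i\partial_w,w\partial_{y_j}]=y_i\partial_{y_j}-\delta_{ij}w\partial_w .
\]
So $\mathfrak h=\mathfrak{gl}_4$, and the proposition holds at $x_*$.

Finally, let $\mathcal E$ be the closed set of points at which the conclusion fails. Fix $a\in\R$ and $Z\in\mathfrak g$. The pullback of $\tilde Z$ by the flow of $\tilde V+a\tilde X$, evaluated at a fixed point, is analytic in time. All its derivatives at time zero are values of lifts of elements of $\mathfrak g$. The dimension of the span of these lifts is therefore constant along the flow; see \cite{SJ}. So $\mathcal E$ is invariant under the dynamics with piecewise linear $\omega$. If $\mathcal E$ met $\N_*$, it would be dense by Proposition \ref{prop:control} and would contain $x_*$, a contradiction. \qed

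\subsection{Proof of Proposition \ref{prop:density}}
Put $\rho=\sigma^{-1/2}$ and use $\sigma t$ as the time variable. Equation \eqref{system} then has drift $w\partial_u+\rho^2Y$ and noise field $\rho X$, and we must study it at time $1$. Both fields are polynomial in $\rho$ and analytic in $x$.

By Proposition \ref{prop:hormander} with $\sigma=1$, there are twenty iterated brackets $Z$ of the type appearing in (KS) for which the pairs $(Z(x),DZ(x))\in\R^{20}$ are independent at some point $x$ when $\rho=1$. Their determinant is a nonzero polynomial in $\rho$ with coefficients analytic in $x$. It therefore has the form
\[
\rho^j\big(\Delta_0(x)+O(\rho)\big),\qquad\Delta_0\not\equiv0,
\]
locally uniformly in $x$. The zero set of $\Delta_0$ has Lebesgue measure zero, and $\nu_\infty$ is absolutely continuous. We can thus choose a compact set $K\subset\{\Delta_0\ne0\}$ whose interior has $\nu_\infty$-measure greater than $1-\delta$. By Theorem \ref{thm:measure}, $\hat\nu(K)\ge1-\delta$ for large $\sigma$. For $x\in K$ and small $\rho$, the lifted equation satisfies $\mathsf V_n(x,I)\ge c\rho^{2j}$ for a fixed $n$.

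Lift $u$ to the real line and $K$ to a compact set. At $\rho=0$ the lifted equation is deterministic. Its solutions starting in $K\times\{I\}$ remain, up to time $1$, in a compact subset of $\R^4\times GL_4(\R)$. Let $\mathcal C'$ be a compact neighborhood of this subset in $\R^4\times GL_4(\R)$. By Gronwall's inequality, the probability of leaving $\mathcal C'$ before time $1$ tends to zero with $\rho$, uniformly on $K$.

Multiply both lifted fields by a fixed smooth, compactly supported function that equals $1$ near $\mathcal C'$. The resulting fields and all their derivatives are bounded uniformly in $\rho\in[0,1]$. By (KS), the modified equation has at time $1$ a density bounded by $C\sigma^k$. The modified and original solutions agree on the event that $\mathcal C'$ is not left. The projection of $\mathcal C'$ to $\N\times GL_4(\R)$ has bounded multiplicity, and we take its image as $\mathcal C$. \qed

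\begin{thebibliography}{99}

\bibitem{AX} S.~T. Ariaratnam and W.~C. Xie, Lyapunov exponent and rotation number of a two-dimensional nilpotent stochastic system, \emph{Dynam. Stability Systems} 5 (1990), 1--9.

\bibitem{Arnold} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{BT} V. Bally and D. Talay, The law of the Euler scheme for stochastic differential equations II: Convergence rate of the density, \emph{Monte Carlo Methods Appl.} 2 (1996), 93--128.

\bibitem{Bax94} P.~H. Baxendale, A stochastic Hopf bifurcation, \emph{Probab. Theory Related Fields} 99 (1994), 581--616.

\bibitem{Bax25} P.~H. Baxendale, Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise, \emph{Probab. Theory Related Fields} 193 (2025), 375--425.

\bibitem{Bax26} P.~H. Baxendale, Instability of a nonlinear oscillator with small friction and small additive noise, arXiv:2606.11389.

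\bibitem{BG} P.~H. Baxendale and L. Goukasian, Lyapunov exponents for small random perturbations of Hamiltonian systems, \emph{Ann. Probab.} 30 (2002), 101--134.

\bibitem{BN} P.~H. Baxendale and N. Sri Namachchivaya, Almost-sure stability of the single mode solution of a noisy nonlinear autoparametric system, arXiv:2302.02256.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations, \emph{Invent. Math.} 227 (2022), 429--516.

\bibitem{Ben} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.

\bibitem{CE} D. Chemnitz and M. Engel, Positive Lyapunov exponent in the Hopf normal form with additive noise, \emph{Comm. Math. Phys.} 402 (2023), 1807--1843.

\bibitem{CHW} C. Chen, J. Hong and Y. Wang, Random attractors and almost-sure stability under discretization of a stochastic autoparametric system, arXiv:2608.29149.

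\bibitem{CZH} M. Coti Zelati and M. Hairer, A noise-induced transition in the Lorenz system, \emph{Comm. Math. Phys.} 383 (2021), 2243--2274.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fal88} K.~J. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

\bibitem{Fal97} K.~J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{HS} M. Hairer and D. Stacy, Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing, arXiv:2607.05097.

\bibitem{IK} K. Ichihara and H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 235--254.

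\bibitem{KPS} K. Kalgi and S. Punshon-Smith, Exact small-noise asymptotics of the top Lyapunov exponent for a stochastic Euler triad, arXiv:2612.22883.

\bibitem{KSch} A. Kulik and M. Scheutzow, A coupling approach to Doob's theorem, \emph{Rend. Lincei Mat. Appl.} 26 (2015), 83--92.

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

\bibitem{LY} F. Ledrappier and L.-S. Young, Dimension formula for random transformations, \emph{Comm. Math. Phys.} 117 (1988), 529--548.

\bibitem{PW} M.~A. Pinsky and V. Wihstutz, Lyapunov exponents of nilpotent It\^o systems, \emph{Stochastics} 25 (1988), 43--57.

\bibitem{SJ} H.~J. Sussmann and V. Jurdjevic, Controllability of nonlinear systems, \emph{J. Differential Equations} 12 (1972), 95--116.

\end{thebibliography}

\end{document}
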